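# A short proof of the sharp homogenization rates for Dirichlet heat kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang recently proved that the Dirichlet heat kernel of a symmetric periodic elliptic system converges to the homogenized kernel at the rate $O(\varepsilon)$, with Gaussian decay, and obtained a matching expansion of its gradient. We give a short direct proof of both results. It rests on one Duhamel formula, in which the corrector is frozen at the final time. The proof does not need symmetry, and the gradient expansion holds in $C^{2,\alpha}$ domains for every $\alpha>0$.

## 1. The result

Let $n\ge2$ and $m\ge1$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $A=(A_{ij})_{1\le i,j\le n}$, where each $A_{ij}$ is a $\mathbb Z^n$-periodic function with values in the real $m\times m$ matrices. Repeated indices are summed. We assume, for some $\mu,\tau>0$ and $\nu\in(0,1)$, that
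$$
A\eta\cdot\eta\ge\mu|\eta|^2,\qquad |A\eta|\le\mu^{-1}|\eta|\quad(\eta\in\mathbb R^{m\times n}),\qquad |A(x)-A(z)|\le\tau|x-z|^\nu. \tag{1}
$$

The corrector $\chi_j$ is the periodic, mean-zero, matrix-valued solution of $\partial_i(A_{ij}+A_{ik}\partial_k\chi_j)=0$. The homogenized coefficient $\widehat A_{ij}$ is the mean of $A_{ij}+A_{ik}\partial_k\chi_j$. It is standard that $\widehat A$ satisfies (1) with another $\mu$, and that $\widehat{A^*}=(\widehat A)^*$, where $A^*_{ij}=A_{ji}^T$.

Write $h^\varepsilon(x)=h(x/\varepsilon)$, and set
$$
L_\varepsilon=-\operatorname{div}(A^\varepsilon\nabla),\qquad L_0=-\operatorname{div}(\widehat A\nabla).
$$
For $\varepsilon\ge0$, let $S_\varepsilon(t)=e^{-tL_\varepsilon}$ be the Dirichlet semigroup on $L^2(\Omega)$, with kernel $G_\varepsilon(t,x,y)$. The Green function of $\partial_t+L_\varepsilon$ with pole $(y,s)$ is $G_\varepsilon(t-s,x,y)$. The Dirichlet corrector $\Phi_j=\Phi_{\varepsilon,j}$ is the matrix-valued solution of $L_\varepsilon\Phi_j=0$ in $\Omega$ with $\Phi_j=x_jI$ on $\partial\Omega$. Finally, let
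$$
\Gamma_t(x)=t^{-n/2}e^{-\kappa|x|^2/t}.
$$

**Theorem.** *Assume (1). The following hold for all $\varepsilon\in(0,1]$, $t>0$ and $x,y\in\Omega$.*

*(a) We have*
$$
|G_\varepsilon(t,x,y)-G_0(t,x,y)|\le \frac{C\varepsilon}{\sqrt t}\,\Gamma_t(x-y).
$$

*(b) If $\Omega$ is $C^{2,\alpha}$ for some $\alpha\in(0,1]$, then*
$$
|\nabla_xG_\varepsilon(t,x,y)-\nabla\Phi_j(x)\,\partial_{x_j}G_0(t,x,y)|\le \frac{C\varepsilon}{t}\log\Big(2+\frac{\sqrt t}{\varepsilon}\Big)\Gamma_t(x-y).
$$

*The constants $C,\kappa>0$ depend only on $n,m,\mu,\tau,\nu,\Omega$ and, in (b), on $\alpha$.*

### Previous results

The elliptic analogues of (a) and (b) are due to Kenig, Lin and Shen [KLS]. Geng and Shen [GS] proved the parabolic estimates in the whole space, allowing time-dependent coefficients. Pan, Wang and Xu [PWX] recently treated random coefficients in the whole space. In bounded domains, Meshkova and Suslina [MS] obtained the rate $O(\varepsilon)$ in the $L^2$ operator norm for self-adjoint systems. Geng [Ge] obtained pointwise estimates for time-dependent coefficients with rate $O(\varepsilon^{1/2-})$; see the comparison in [W2].

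The best previous result is that of Wang [W2, Theorems 1.1 and 1.3]. It is the Theorem above for $A=A^*$, with $\alpha=1$ in (b). I know of no other proof. Wang starts from the theory of resolvent kernels with complex spectral parameter developed in [W1], and refines it to track the dependence of the constants on the order of decay. The proof then differentiates the kernels in the spectral parameter, estimates iterated convolutions of Bessel-type kernels, and inverts the Laplace transform. Dimension two is treated separately.

### What is new

The main contribution is the proof, which needs none of those steps. It quotes only classical elliptic regularity and the standard corrector bounds, all of which also underlie Wang's argument. No convergence theorem for resolvents, semigroups or Green functions is used. The same proof removes the symmetry assumption, weakens $C^{2,1}$ to $C^{2,\alpha}$, and gives an expansion of $\nabla_x\nabla_yG_\varepsilon$ (Section 6).

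The idea is as follows. Let $u$ solve the homogenized equation, and let $Ku=(\Phi_j-x_jI)\partial_ju$ be its first-order correction. The usual ansatz $u(s)+Ku(s)$ produces the error $K\partial_su$, which is too singular at $s=0$. We use $u(s)+Ku(1)$ instead. This gives the rate $O(\varepsilon)$ for Lipschitz initial data. Heat kernels at time $1$ are Lipschitz uniformly in $\varepsilon$, so the semigroup law and duality give (a). The gradient of the same formula gives (b).

Several devices are borrowed. Subtracting the value at the final time in a Duhamel integral is classical for analytic semigroups [Pa, §4.3]. Passing from smooth to rough data by the semigroup law and duality is familiar in finite element analysis [Th, Ch. 3]. The splitting at scale $\varepsilon$ that produces the logarithm follows [KLS, GS].

**Convention.** We write $X\lesssim Y$ for $X\le CY$, with $C$ as in the Theorem. The constant $\kappa$ in a Gaussian factor may decrease from one occurrence to the next. This happens finitely many times. In (b) we may and do assume $\alpha\le\nu$.

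## 2. The elliptic facts we quote

**(E1) The Avellaneda–Lin Lipschitz estimate** ([AL]; [Sh, Chs. 4–5]). Let the coefficients satisfy (1) in $\mathbb R^d$, let $O\subset\mathbb R^d$ be uniformly $C^{1,1}$, and let $X\in\overline O$ and $0<r\le1$. Suppose that $U\in H^1(O\cap B_r(X))$ solves $L_\varepsilon U=0$ and vanishes on $\partial O\cap B_r(X)$. Then, uniformly in $\varepsilon\ge0$,
$$
|U(X)|+r|\nabla U(X)|\le Cr^{-d/2}\|U\|_{L^2(O\cap B_r(X))}.
$$
For each fixed $\varepsilon$, Schauder theory also shows that $U$ is $C^{1,\nu}$ up to the boundary near $X$.

**(E2) Corrector bounds** ([AL]; collected in [KLS, §2] and [Sh]). There are periodic matrices $\phi_{kij}=-\phi_{ikj}$ such that
$$
A_{ij}+A_{ik}\partial_k\chi_j-\widehat A_{ij}=\partial_k\phi_{kij},\qquad \|\chi\|_{C^1}+\|\phi\|_{C^1}\le C.
$$
Put $\psi_j=\Phi_j-x_jI$ and $\theta_j=\psi_j-\varepsilon\chi_j^\varepsilon$. Then $\psi_j=0$ on $\partial\Omega$, $L_\varepsilon\theta_j=0$, and
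$$
|\psi_j|\le C\varepsilon,\qquad |\nabla\psi_j|\le C,\qquad |\nabla\theta_j|\le C\min(1,\varepsilon/\delta).
$$
These three bounds follow from the maximum principle and the Lipschitz estimates of [AL], because the boundary values of $\theta_j$ are $O(\varepsilon)$.

**(E3) Regularity for constant coefficients** ([ADN]; [Mo, Ch. 6]). Let $v\in H_0^1(\Omega)$ and $L_0v=h$. For $2\le p<\infty$,
$$
\|\nabla^2v\|_{L^p(\Omega)}\le C_p\|h\|_{L^p(\Omega)}. \tag{2}
$$
Suppose also that $\Omega$ is $C^{2,\alpha}$ and that $h\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$. Then for all $x\in\Omega$ and $r>0$, with $\Omega_r=\Omega\cap B_r(x)$,
$$
r^2\|\nabla^2v\|_{L^\infty(\Omega_r)}+r^{2+\alpha}[\nabla^2v]_{C^\alpha(\Omega_r)}\le C\sup_{\Omega_{2r}}\big(|v|+r^2|h|+r^3|\nabla h|\big). \tag{3}
$$
For $r\le\operatorname{diam}\Omega$ this is the local Schauder estimate. For larger $r$ it follows from the global one, since $\|h\|_{C^\alpha(\Omega)}\le C\|\nabla h\|_\infty$.

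## 3. Two standard lemmas

The first lemma gives uniform Gaussian bounds. Bounds of this type are known [GShi, Ge]. To keep the paper self-contained, we derive them from (E1), using Davies' exponential weights [Da] and the classical device of adding a variable (compare [Li]).

**Lemma 1.** *Let $\varepsilon\in[0,1]$, $t>0$ and $a,b,\ell\in\{0,1\}$. The derivatives below are continuous on $\overline\Omega\times\overline\Omega$, and*
$$
|\partial_t^\ell\nabla_x^a\nabla_y^bG_\varepsilon(t,x,y)|\lesssim t^{-\ell-(a+b)/2}\,\Gamma_t(x-y), \tag{4}
$$
$$
|\nabla_x^aG_\varepsilon(t,x,y)|\lesssim t^{-a/2}\min\big(1,\delta(y)/\sqrt t\big)\,\Gamma_t(x-y). \tag{5}
$$

*Proof.* We drop the subscript $\varepsilon$. Fix $\xi\in\mathbb R^n$ and let $w(x)=e^{\xi\cdot x}$. The operator $wLw^{-1}+C_0|\xi|^2-c_0$ has the quadratic form
$$
Q(v)=\int_\Omega A^\varepsilon_{ij}(\partial_jv-\xi_jv)\cdot\overline{(\partial_iv+\xi_iv)}+(C_0|\xi|^2-c_0)\|v\|_2^2
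$$
on $H_0^1(\Omega;\mathbb C^m)$, with $\widehat A$ in place of $A^\varepsilon$ if $\varepsilon=0$. For large $C_0$ and small $c_0>0$, ellipticity and Poincaré's inequality give
$$
|Q(v)|\lesssim\|\nabla v\|_2^2+|\xi|^2\|v\|_2^2\lesssim\operatorname{Re}Q(v).
$$
The associated semigroup is therefore holomorphic and contractive in a sector independent of $\xi$ and $\varepsilon$ [Ka, Theorem IX.1.24]. Cauchy's estimates on a circle of radius $ct$ about $t$ yield
$$
\|wL^jS(t)f\|_2\le j!\,(C/t)^j\,e^{C|\xi|^2t-ct}\,\|wf\|_2\qquad(j\ge0). \tag{6}
$$

By (6) and the energy bound $\|v\|_{H^1}\lesssim\|Lv\|_2$, the series
$$
U(x,\sigma)=\sum_{j\ge0}\frac{\sigma^{2j}}{(2j)!}\,L^{j+\ell}S(t)f(x)
$$
is an entire function of $\sigma$ with values in $H_0^1(\Omega)$. It solves $(L-\partial_\sigma^2)U=0$ in $\Omega\times\mathbb R$. The coefficients of this system satisfy (1) in dimension $n+1$.

Apply (E1) at $(x,0)$ with $r=\min(1,\sqrt t)$, and estimate $U$ termwise by (6). Since $\sum_j(j+1)!\,C^j/(2j)!<\infty$, we obtain
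$$
\begin{aligned}
w(x)\,|\nabla^aL^\ell S(t)f(x)|&\lesssim r^{-a-n/2}\,t^{-\ell}\,e^{|\xi|r+C|\xi|^2t-ct}\,\|wf\|_2\\
&\lesssim t^{-\ell-a/2-n/4}\,e^{C'|\xi|^2t}\,\|wf\|_2 .
\end{aligned}
$$
By (E1) and the closed graph theorem, $S(t)$ also maps $L^2$ boundedly into $C^{1,\nu}(\overline\Omega)$. Hence it has a kernel, and $x\mapsto G(t,x,\cdot)$ lies in $C^1(\overline\Omega;L^2)$, vanishes on $\partial\Omega$, and depends smoothly on $t$. The last estimate says that
$$
\big\|e^{\xi\cdot(x-z)}\partial_t^\ell\nabla_x^aG(t,x,z)\big\|_{L^2(dz)}\lesssim t^{-\ell-a/2-n/4}e^{C'|\xi|^2t}.
$$
The same argument for $L^*$ and $-\xi$ gives the corresponding bound for $e^{\xi\cdot(z-y)}\partial_t^\ell\nabla_y^bG(t,z,y)$. Now differentiate
$$
G(2t,x,y)=\int_\Omega G(t,x,z)G(t,z,y)\,dz \tag{7}
$$
and use the Cauchy–Schwarz inequality. This gives
$$
|\partial_t^\ell\nabla_x^a\nabla_y^bG(2t,x,y)|\lesssim t^{-\ell-(a+b+n)/2}\,e^{2C'|\xi|^2t-\xi\cdot(x-y)}.
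$$
The choice $\xi=(x-y)/(4C't)$ proves (4).

Formula (7) also gives the asserted continuity, and shows that $\nabla_x^aG(t,x,\cdot)$ vanishes on $\partial\Omega$. If $\delta(y)\ge\sqrt t$, then (5) is contained in (4). Otherwise, integrate (4) with $b=1$ along the segment from $y$ to a nearest boundary point. Points $z$ on this segment satisfy $|x-z|^2\ge\frac12|x-y|^2-t$, so (5) follows. ∎

We let $S_\varepsilon(t)$ act on $H^{-1}(\Omega)$ by duality:
$$
S_\varepsilon(t)(\partial_iF_i+h)(x)=\int_\Omega\big(-\partial_{z_i}G_\varepsilon(t,x,z)F_i(z)+G_\varepsilon(t,x,z)h(z)\big)\,dz. \tag{8}
$$
Then $S_\varepsilon(t)L_\varepsilon v=L_\varepsilon S_\varepsilon(t)v$ for all $v\in H_0^1$, because the domain of $L_\varepsilon$ is dense in $H_0^1$.

The second lemma is the usual two-scale computation, in the form given in [KLS, §2]. For $u\in H^2(\Omega)$ define
$$
Ku=\psi_j\partial_ju,\qquad Ru=L_\varepsilon(u+Ku)-L_0u.
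$$
By (E2), $Ku\in H_0^1$ and $|Ku|\lesssim\varepsilon|\nabla u|$.

**Lemma 2.** *We have $Ru=\operatorname{div}(M\nabla^2u)+N\nabla^2u$, where the tensors $M,N$ do not depend on $u$ and satisfy, for $0\le\beta\le\nu$,*
$$
|M|\lesssim\varepsilon,\qquad |M(x)-M(z)|\lesssim\varepsilon^{1-\beta}|x-z|^\beta,\qquad |N|\lesssim(\varepsilon/\delta)^{1-\beta}. \tag{9}
$$

*Proof.* Put $M_{ikj}=\varepsilon\phi^\varepsilon_{kij}-A^\varepsilon_{ik}\psi_j$ and $N_{ij}=-A^\varepsilon_{ik}\partial_k\theta_j$. The product rule and (E2) give
$$
A_{ik}^\varepsilon\partial_k(u+Ku)-\widehat A_{ij}\partial_ju=\partial_k(\varepsilon\phi^\varepsilon_{kij}\partial_ju)-M_{ikj}\partial_k\partial_ju-N_{ij}\partial_ju.
$$
Apply $-\partial_i$. The first term on the right disappears by antisymmetry, and $\partial_iN_{ij}=L_\varepsilon\theta_j=0$. This proves the formula.

Both $\varepsilon\phi^\varepsilon$ and $\psi$ are $O(\varepsilon)$ and have Lipschitz constant $O(1)$. With (1), this gives the bounds on $M$. The bound on $N$ follows from $|N|\lesssim\min(1,\varepsilon/\delta)$. ∎

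## 4. Duhamel's formula with a frozen corrector

Consider the dilation
$$
(x,y,t,\varepsilon,\Omega)\mapsto(\lambda x,\lambda y,\lambda^2t,\lambda\varepsilon,\lambda\Omega),\qquad\lambda>0.
$$
It preserves the inequalities in (E2), (2)–(5), (9) and the Theorem, with the same constants. These are the only estimates involving $\Omega$ that we use from now on. So it suffices to prove the Theorem at $t=2$, in a dilated domain and with no upper bound on $\varepsilon$.

Fix $y\in\Omega$ and write $g(x)=e^{-\kappa|x-y|^2}$. For $0<t\le1$,
$$
\frac{|x-z|^2}{t}+|z-y|^2\ge\frac{|x-z|^2}{2t}+\frac{|x-y|^2}{4}.
$$
Hence
$$
\|\Gamma_t(x-\cdot)\,g\|_{L^q}\lesssim t^{-\frac n2(1-\frac1q)}g(x)\qquad(1\le q\le2). \tag{10}
$$
By (4) and the case $q=1$, both $S=S_\varepsilon$ and $S=S_0$ satisfy
$$
|h|\lesssim g\quad\Longrightarrow\quad|\nabla^a\partial_t^\ell S(t)h|\lesssim t^{-\ell-a/2}g\qquad(0<t\le1,\ \ a,\ell\in\{0,1\}). \tag{11}
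$$

**Lemma 3.** *Let $|f|\lesssim g$, $u(s)=S_0(s)f$ and $a\in\{0,1\}$. Then, almost everywhere in $\Omega$,*
$$
\big|\nabla^a\big[u(1)+Ku(1)-S_\varepsilon(1)f\big]\big|\lesssim\varepsilon g+\int_0^1|\nabla^aS_\varepsilon(1-s)Ru(s)|\,ds.
$$

*Proof.* By (2), $u(s)\in H^2\cap H_0^1$ for $s>0$. Set
$$
W(s)=S_\varepsilon(1-s)\big[u(s)+Ku(1)\big].
$$
Then $W\in C([0,1];L^2)\cap C^1((0,1);H_0^1)$, and
$$
\begin{aligned}
W'(s)&=S_\varepsilon(1-s)\big[L_\varepsilon\big(u(s)+Ku(1)\big)-L_0u(s)\big]\\
&=S_\varepsilon(1-s)Ru(s)+L_\varepsilon S_\varepsilon(1-s)K\big(u(1)-u(s)\big).
\end{aligned}
$$
Also,
$$
u(1)+Ku(1)-S_\varepsilon(1)f=S_\varepsilon(1)Ku(1)+\int_0^1W'(s)\,ds.
$$
The integral converges in $L^2$ as an improper integral, so we may apply $\nabla^a$ under it in the sense of distributions.

By (11), $|Ku(1)|\lesssim\varepsilon g$ and
$$
\big|K\big(u(1)-u(s)\big)\big|\lesssim\varepsilon g\int_s^1\sigma^{-3/2}\,d\sigma\lesssim\varepsilon\,s^{-1/2}(1-s)\,g.
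$$
A second use of (11) gives $|\nabla^aS_\varepsilon(1)Ku(1)|\lesssim\varepsilon g$ and
$$
\big|\nabla^aL_\varepsilon S_\varepsilon(1-s)K\big(u(1)-u(s)\big)\big|\lesssim\varepsilon\,s^{-1/2}(1-s)^{-a/2}\,g.
$$
The last bound is integrable over $(0,1)$. ∎

The left sides in the Theorem are continuous, so almost everywhere bounds suffice.

## 5. Proof of the Theorem

Put $D=S_\varepsilon(1)-S_0(1)$. Operators act on matrix-valued functions column by column.

### Part (a)

We first show that
$$
f\in H_0^1,\quad |f|+|\nabla f|\lesssim g\quad\Longrightarrow\quad|Df|\lesssim\varepsilon g. \tag{12}
$$
Let $u(s)=S_0(s)f$ for $0<s\le1$. Since $L_0u(s)=-S_0(s)\operatorname{div}(\widehat A\nabla f)$, formulas (8), (4), (10) and (11) give
$$
|u(s)|+|\nabla u(s)|+|L_0u(s)|\lesssim s^{-1/2}g.
$$
Let $\omega(z)=e^{c|z-y|^2}$, where $c$ is half the constant $\kappa$ in this bound. By the product rule,
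$$
|L_0(\omega u)|+|\nabla^2(\omega u)-\omega\nabla^2u|\lesssim s^{-1/2}g.
$$
So (2), applied to $\omega u(s)$ with $p=2n$, gives $\|\omega\nabla^2u(s)\|_{L^{2n}}\lesssim s^{-1/2}$.

Write $t=1-s$. Insert Lemma 2 with $\beta=0$ into (8), and use (4) for the term with $M$ and (5) for the term with $N$. Then apply Hölder's inequality and (10) with $1-\frac1q=\frac1{2n}$, noting that $\omega^{-1}$ is a Gaussian centered at $y$. We get
$$
|S_\varepsilon(t)Ru(s)(x)|\lesssim\frac{\varepsilon}{\sqrt t}\int_\Omega\Gamma_t(x-z)|\nabla^2u(s,z)|\,dz\lesssim\varepsilon\,s^{-1/2}(1-s)^{-3/4}g(x).
$$
This is integrable in $s$. Lemma 3 with $a=0$, together with $|Ku(1)|\lesssim\varepsilon g$, proves (12).

Now use the identity
$$
S_\varepsilon(2)-S_0(2)=D\,S_0(1)+S_\varepsilon(1)\,D. \tag{13}
$$
The kernel of the first term is $D[G_0(1,\cdot,y)](x)$. By Lemma 1 and (12), it is bounded by $C\varepsilon e^{-\kappa|x-y|^2}$.

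The adjoint of the second term is $D^*S_\varepsilon(1)^*$. Its kernel is $D^*[G_\varepsilon^*(1,\cdot,y)](x)$, where $G_\varepsilon^*$ is the heat kernel for $A^*$. Since $\widehat{A^*}=(\widehat A)^*$, the operator $D^*$ is the operator $D$ associated with $A^*$. Lemma 1 and (12) for $A^*$ therefore give the same bound, which is symmetric in $x$ and $y$. This proves (a). ∎

### Part (b)

If $\varepsilon\ge1$, the estimate follows from (4) and $|\nabla\Phi_j|\le C$. Assume $\varepsilon<1$.

Take $f=G_0(1,\cdot,y)$, so that $u(s)=S_0(s)f=G_0(1+s,\cdot,y)$. For $0\le s\le1$, Lemma 1 bounds $u$, $L_0u=-\partial_su$ and $\nabla L_0u$ by $Cg$. Moreover, $L_0u$ vanishes on $\partial\Omega$. So (3) with $r=1$ gives, for $\beta\in\{0,\alpha\}$,
$$
|\nabla^2u|\lesssim g,\qquad|\nabla^2u(s,z)-\nabla^2u(s,x)|\lesssim|x-z|^\beta\big(g(x)+g(z)\big). \tag{14}
$$
(For $|x-z|\ge1$, the second bound follows from the first.) By (9) and $\varepsilon<1$, the field $F=M\nabla^2u(s)$ satisfies
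$$
|F(z)-F(x)|\lesssim\varepsilon^{1-\beta}|x-z|^\beta\big(g(x)+g(z)\big).
$$

Write $t=1-s$ and $V(z)=\nabla_xG_\varepsilon(t,x,z)$. Since $V$ vanishes on $\partial\Omega$, we have $\int_\Omega\partial_iV=0$. Thus (8) gives
$$
\nabla S_\varepsilon(t)Ru(s)(x)=-\int_\Omega\partial_iV(z)\big(F_i(z)-F_i(x)\big)\,dz+\int_\Omega V\,N\nabla^2u(s)\,dz.
$$
By (4), (5) and (9),
$$
|x-z|^\beta|\nabla V(z)|\lesssim t^{\beta/2-1}\Gamma_t(x-z)
$$
and
$$
|V||N|\lesssim t^{-1/2}\Big(\frac{\delta}{\sqrt t}\Big)^{1-\beta}\Big(\frac{\varepsilon}{\delta}\Big)^{1-\beta}\Gamma_t(x-z)=\varepsilon^{1-\beta}t^{\beta/2-1}\Gamma_t(x-z).
$$
Using (10), we conclude that
$$
|\nabla S_\varepsilon(t)Ru(s)|\lesssim\varepsilon^{1-\beta}t^{\beta/2-1}g.
$$
Choose $\beta=\alpha$ for $t<\varepsilon^2$ and $\beta=0$ for $t\ge\varepsilon^2$. Lemma 3 with $a=1$ gives
$$
\begin{aligned}
\big|\nabla\big[u(1)+Ku(1)-S_\varepsilon(1)f\big]\big|&\lesssim\Big(\varepsilon+\varepsilon^{1-\alpha}\int_0^{\varepsilon^2}t^{\alpha/2-1}dt+\varepsilon\int_{\varepsilon^2}^1\frac{dt}t\Big)g\\
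&\lesssim\varepsilon\log(2+1/\varepsilon)\,g.
\end{aligned} \tag{15}
$$

It remains to compare the terms in (15) with those in (b). First,
$$
\nabla\big(u(1)+Ku(1)\big)=\nabla\Phi_j\,\partial_jG_0(2,\cdot,y)+\psi_j\nabla\partial_ju(1),
$$
and the last term is $O(\varepsilon g)$ by (14). Second,
$$
G_\varepsilon(2,\cdot,y)-S_\varepsilon(1)f=S_\varepsilon(1)\big[G_\varepsilon(1,\cdot,y)-G_0(1,\cdot,y)\big],
$$
and the gradient of this function is $O(\varepsilon g)$ by (a) and (11). Together with (15), these prove (b). ∎

## 6. The mixed derivative

**Corollary.** *Under the hypotheses of (b), let $\Phi_k^*$ be the Dirichlet correctors for $A^*$. Then*
$$
\big|\partial_{x_i}\partial_{y_l}G_\varepsilon(t,x,y)-\partial_i\Phi_j(x)\,\partial_{x_j}\partial_{y_k}G_0(t,x,y)\,\partial_l\Phi_k^*(y)^T\big|\le\frac{C\varepsilon}{t^{3/2}}\log\Big(2+\frac{\sqrt t}\varepsilon\Big)\Gamma_t(x-y).
$$

*Proof.* Apply $\partial_{x_i}\partial_{y_l}$ to (7). Replace the first factor by its expansion (b), and the second by the transpose of the expansion (b) for $A^*$. By (7) for $G_0$, the product of the two expansions integrates to the stated main term. The errors are bounded using (b), (4), $|\nabla\Phi|+|\nabla\Phi^*|\le C$ and $\Gamma_t*\Gamma_t=C\,\Gamma_{2t}$. ∎
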